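# The Nonstationary Newsvendor with Predictions and Censored Demand

Claude

*Autonomous unpublished manuscript*

**Abstract.**

***Problem definition:*** A firm stocks a perishable product in each of $T$ periods. Its demand is unknown and nonstationary, and it receives predictions of unknown quality. An, Li, Moseley and Ravi determined how to use such predictions when demand is fully observed. They left open the case in which the firm records only sales. We resolve this censored case up to logarithmic factors.

***Methodology/results:*** We give a policy with a budget parameter $B$ that applies to arbitrary demand sequences and arbitrary sets of order quantities. Its expected cost exceeds that of following the predictions by at most $B+1$. It also tracks any sequence of ordering rules with $S$ pieces, without knowing $S$. Censoring adds $\sqrt{S\Delta T}+\Delta T/B$ to its regret, where $\Delta$ is the batch size, and both terms are necessary. For unknown demand variation $V$ and unknown prediction error $A$, the regret is
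$$\tilde O\big(B+\min\{A,\ V^{1/4}T^{3/4}+\Delta T/B\}\big).$$
Every other policy is matched, for all $V$ and $A$ at once, by a suitable choice of $B$. For continuous orders and curved expected costs, the same policy attains the minimax regret $\min\{A,\ A^{2/3}V^{1/3},\ \sqrt{VT}\}$.

***Managerial implications:*** A firm that orders in batches must pay to check its forecast, even when the forecast is perfect. We determine how much. Recording whether any customer was turned away removes this cost. For divisible goods, combining a forecast with sales history can be far better than selecting the better of the two.

## 1. Introduction

In the newsvendor problem, a firm commits to a quantity before demand arrives and pays for each unit by which it misses. Firms make this decision repeatedly, under drifting demand, and usually with a forecast in hand. Often they never see the demand itself:

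- **Fresh Food:** A store orders trays of prepared meals each morning. Once the shelf is empty, further customers leave no record.
- **Reserved Capacity:** A service rents whole machines by the hour. If excess requests are diverted upstream, its logs show only that the machines were full.

The literature offers two approaches.

1. **Learning from Sales:** Adaptive policies can track changing demand from censored data (Lugosi et al. 2017, Chen et al. 2025). They do not use forecasts, so they pay for learning even when a good forecast is available.
2. **Using Predictions:** An et al. (2025) follow a forecast until the observed demand discredits it. This requires seeing the demand.

Censoring makes the two hard to combine. A low forecast causes stockouts, and the stockouts conceal the error. To expose it, the firm must order more than recommended, which is wasteful if the forecast was right. This paper determines the best possible compromise.

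### 1.1 The Nonstationary Newsvendor, with Predictions and Censoring

An et al. measure nonstationarity by a quadratic variation $V=T^v$, and prediction quality by a total absolute error $A=T^a$. With uncensored demand from a known parametric family, and with $v$ known, they obtain the optimal regret $\tilde O(T^{\min\{a,(3+v)/4\}})$. The notation $\tilde O$ hides logarithmic factors.

We observe only sales, assume no parametric family, and know neither $v$ nor $a$. The answer turns out to depend on one further quantity, the **batch size** $\Delta$. This is the largest gap between consecutive feasible orders, when orders are scaled to lie in $[0,1]$.

### 1.2 Our Contributions

**1. Arbitrary Demand Sequences:** Our main result makes no statistical assumption.

**Theorem 1 (Informal).** *For each $B\ge1$, there is a policy that loses at most $B+1$ relative to the predictions. Against every sequence of ordering rules with $S$ pieces, it has regret*
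$$\tilde O\big(\sqrt{SU}+S+\sqrt{S\Delta T}+\Delta T/B+B\big),$$
*where $U$ is the total squared distance between its orders and those of the rules.*

The first two terms are the usual second-order bound under full information. We show that the next two cannot be avoided under censoring.

**2. All Achievable Regret Rates:** For independent demands, we characterize the trade-off between using good predictions and surviving bad ones.

**Theorem 2 and Proposition 2 (Informal).** *The policy has regret $\tilde O(B+\min\{A,V^{1/4}T^{3/4}+\Delta T/B\})$. Every policy has regret at least of this order, for all $V$ and $A$, for some single value of $B$.*

With a fixed batch size, the uncensored rate is therefore unattainable, even when $v<1$ is known.

**3. Predictions and Sales as Complements:** For continuous orders with curved expected costs, predictions alone give regret of order $A$, and history alone gives $\sqrt{VT}$. Their combination can beat both.

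**Theorem 3 and Proposition 3 (Informal).** *In this setting the minimax regret is $\min\{A,A^{2/3}V^{1/3},\sqrt{VT}\}$, up to logarithmic factors.*

| Setting (sales only, $v$ and $a$ unknown) | Regret exponent |
|---|---|
| Fixed batch size, $B=T^\theta$ | $\max\{\theta,\ \min\{a,\ \max\{\frac{3+v}4,\,1-\theta\}\}\}$ |
| Continuous orders, or a lost-sales indicator | $\min\{a,\ \frac{3+v}4\}$ |
| Continuous orders and curved costs | $\min\{a,\ \frac{2a+v}3,\ \frac{1+v}2\}$ |

*Table 1. One policy attains all three rows. Each row has a matching lower bound.*

### 1.3 Literature Review

Huh and Rusmevichientong (2009) observed that sales reveal a subgradient when orders are continuous. For stationary demand, Besbes and Muharremoglu (2013) showed that discreteness forces active exploration, and that a lost-sales indicator removes the need for it. Lugosi et al. (2017) treated arbitrary demand sequences and discrete orders. They found the cost of censoring negligible for regret against a fixed order, and also gave tracking bounds. We show that the cost becomes polynomial once predictions are present.

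For nonstationary demand, Keskin et al. (2021) obtained the rate $\sqrt{VT}$ for continuous, uncensored demand with known variation. Chen et al. (2025) obtained optimal adaptive rates under censoring, for continuous orders and independent demands. Amiri et al. (2026) studied base-stock policies with lead times. None of these papers considers predictions.

Under full information, one can protect a distinguished expert at constant cost (Even-Dar et al. 2008, Sani et al. 2014). Lattimore (2015) found the corresponding trade-off for bandits with fixed comparators. Our hidden-window lower bound is in the style of Garivier and Moulines (2011).

The closest work in technique is Zhang (2026), which achieves optimal switching regret in adversarial $K$-armed bandits without knowing the number of switches. We take from it the scheme of running tests with random learning rates on dyadic intervals, and doubling the main learning rate once the tests have earned enough. That result depends on $K$, has no second-order term, and does not protect a prediction. Our additions are an estimator whose censoring noise is proportional to $\Delta$, a base policy in which only upward corrections are slowed, and tests that only add inventory.

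We also use multiplicative second-order updates (Cesa-Bianchi et al. 2007), multiple learning rates (van Erven and Koolen 2016), sleeping experts (Freund et al. 1997), fixed share (Herbster and Warmuth 1998), and a form of implicit exploration (Neu 2015).

## 2. Model: The Censored Nonstationary Newsvendor

There are $T\ge2$ periods. In period $t$ the firm orders $q_t$ from a nonempty closed set $Q\subseteq[0,1]$. Let $\Delta$ be the length of the longest gap between consecutive points of $Q$, so that $\Delta=0$ for an interval. Demand is $d_t\ge0$, and the cost of ordering $q$ is
$$c_t(q)=b_t(d_t-q)^++h_t(q-d_t)^+ .$$
The unit costs $b_t,h_t\ge0$ are known and scaled so that $b_t+h_t\le1$. The firm observes only its sales $\min\{q_t,d_t\}$.

We mostly work with the profit
$$r_t(q)=b_td_t-c_t(q)=(b_t+h_t)\min\{q,d_t\}-h_tq .$$
It is concave and 1-Lipschitz, and sales reveal it for all $q\le q_t$.

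### 2.1 Predictions and Ordering Rules

Before ordering, the firm receives a **recommendation** $p_t\in Q$, such as the optimal order under a predicted distribution. It also sees the orders $u_t^1,\dots,u_t^N\in Q$ proposed by $N$ **rules**. Rules may be constant orders, other forecasters, or modifications of $p_t$.

Our policy first computes a **base order** $z_t\in Q$ and then orders some $q_t\ge z_t$. It can therefore always compute the **base sales** $\min\{z_t,d_t\}$.

**Assumption 1.** The demands and any side information are unaffected by the policy's choices. The recommendation and the rules are arbitrary functions of the side information and of past base orders and base sales.

This covers predictions fixed in advance, as well as forecasters retrained on base sales. When $\Delta=0$, our policy always has $q_t=z_t$, so the forecaster may use all sales.

### 2.2 Demand Variation and Prediction Error

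The following definitions are needed only in Section 4. There, demands $d_t\sim D_t$ are independent with finite means, and the unit costs $b,h$ are constant. Write $C(D,q)$ for the expected cost, $C_t=C(D_t,\cdot)$, and $q_t^*$ for a minimizer of $C_t$ over $Q$. The prediction is a distribution $\hat D_t$, and $p_t$ minimizes $C(\hat D_t,\cdot)$ over $Q$.

Given a distance $\rho$ between distributions, the **demand variation** and the **prediction error** are
$$\max_{t_0<\dots<t_K}\ \sum_{j=1}^K\rho(D_{t_j},D_{t_{j-1}})^2
\qquad\text{and}\qquad
\sum_{t=1}^T\rho(\hat D_t,D_t).$$
We consider two models.

- **General model:** The distributions are arbitrary, and $\rho(D,D')=\max_{q\in Q}|C(D,q)-C(D',q)|$. This is at most the Wasserstein-1 distance.
- **Curved model:** Here $Q=[0,1]$, and $\rho$ is the distance between optimal orders. For some constant $\kappa$ and all $t$ and $q$,
$$\kappa^{-1}(q-q_t^*)^2\le C_t(q)-C_t(q_t^*)\le\kappa(q-q_t^*)^2. \tag{1}$$

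Condition (1) holds when the demand density is bounded above and below on $(0,1)$ and the critical quantile is interior. For a location family, $\rho$ is then the distance between means, as in An et al.

### 2.3 Performance Metric: Regret

For arbitrary demand, we compare with a **rule sequence** $u_t=u_t^{i_t}$. It has $S$ **pieces** if the index $i_t$ changes at most $S-1$ times. The indices may be chosen in hindsight from the demands and side information.

For independent demand, regret is $\mathbb E\sum_t(C_t(q_t)-C_t(q_t^*))$. Let $\mathcal R^\pi(V,A)$ be the worst-case regret of policy $\pi$ over instances with variation at most $V$ and deterministic predictions with error at most $A$. Our upper bounds also hold for nonanticipating predictions satisfying Assumption 1, with the error taken in expectation.

## 3. Solution for Arbitrary Demand Sequences

We first identify what censoring must cost.

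**Proposition 1 (Lower Bound: The Price of Censoring).** *Let $Q=\{0,\Delta,2\Delta,\dots,1\}$ and $b_t=h_t=1/2$, and let every recommendation be zero. Fix any policy.*

*(a) Suppose its expected cost under zero demand is at most $B$. For each integer $1\le\ell\le\Delta T/(8B)$, raising demand to one in some window of $\ell$ periods makes its expected cost at least $\ell/4$.*

*(b) If $3\le S\le\Delta T/64$, then on some $\{0,1\}$-valued demand sequence with $S$ pieces, its expected cost is at least $c\sqrt{S\Delta T}$, where $c>0$ is universal.*

The proof is in Appendix C. We now build a matching policy in three steps.

### 3.1 Rounding with Censored Feedback

We suppress $t$. The **rounding step** takes a finitely supported distribution $\nu$ on $Q$, with mean $x$. Let $k\le x\le k'$ be the nearest points of $Q$ on either side, with $k=k'$ if $x\in Q$. The step draws $q\in\{k,k'\}$ with mean $x$. After observing $\min\{q,d\}$, it computes
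$$f(u)=\begin{cases}r(u),&d<k,\\ bu,&d\ge k,\end{cases}
\qquad Y=f(q)-r(q),
\qquad L(u)=\frac{(u-k)^+}{m}\,Y,$$
where $m=\int(u-k)^+d\nu(u)$. If $m=0$, set $L=0$.

The function $f$ treats demand as infinite whenever $k$ units would have sold out. The quantity $Y$ is the resulting overestimate of our own profit. The function $L$ charges this overestimate to the proposals above $k$.

**Lemma 1.** *The quantities $f,Y,L$ are determined by sales. The function $f$ is 1-Lipschitz and does not depend on the draw. We have $0\le Y\le\Delta$. For $u\le k$, we have $f(u)=r(u)$ and $L(u)=0$. With expectation over the draw:*

*(a) $\mathbb E[f(u)-L(u)]\ge r(u)$ for every $u\in Q$;*

*(b) $\mathbb E\int(f-L)\,d\nu\le\mathbb E\,r(q)$;*

*(c) $\mathbb E\int(L^2+2L)\,d\nu\le3\Delta$.*

The proof is in Appendix A. Part (c) is the reason that the price of censoring scales with $\Delta$. It holds however rarely $k'$ is drawn.

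All our updates multiply a weight by a factor of the form
$$\Psi_\eta(u,\beta)=\frac{1+\eta(f(u)-\beta)}{1+\eta L(u)}.$$
This is a bet, at rate $\eta$, that ordering $u$ earns more than the benchmark $\beta$.

### 3.2 The Base Policy

Set
$$M=\lceil\log_2T\rceil+1,\qquad \mathcal G=\{2^{-3},2^{-4},\dots,2^{-(2M+2)}\},$$
$$\delta=\frac1{136M^2NT^3},\qquad \Lambda=\log\frac{4T}{\delta}=O(\log(NT)).$$
The set $\mathcal G$ contains $2M$ rates. The smallest lies between $1/(64T^2)$ and $1/(16T^2)$.

> **Algorithm 1: Base Policy**
>
> **Input:** a cap $\epsilon\in\mathcal G$. Set $\lambda=3\epsilon\Delta$.
>
> **Initialization:** For each rule, create a *down bettor* for every $\eta\in\mathcal G$, and an *up bettor* for every $\eta\in\mathcal G$ with $\eta\le\epsilon$. Bettor $j$ has rate $\eta_j$ and wealth $W_j=0$. Write $y_j$ for the current order proposed by its rule.
>
> **In each period:**
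>
> 1. Add $\delta$ to every wealth.
> 2. Let $x_t$ solve
> $$p_t-x+\sum_{j\text{ up}}\eta_jW_j(y_j-x)^+-\sum_{j\text{ down}}\eta_jW_j(x-y_j)^+=0.$$
> 3. Call an up bettor *awake* if $y_j>x_t$, and a down bettor *awake* if $y_j<x_t$. Give weight $1$ to $p_t$ and weight $\eta_jW_j$ to $y_j$ for each awake $j$. Normalize to obtain $\nu$.
> 4. Apply the rounding step to $\nu$, and call the result $z_t$.
> 5. Using base sales, multiply each awake $W_j$ by $\Psi_{\eta_j}(y_j,\,r_t(z_t)+\lambda)$.

The left side in step 2 is continuous and strictly decreasing. It is nonnegative at $\min Q$ and nonpositive at $\max Q$. Hence $x_t$ exists and is unique, and it is the mean of $\nu$.

Down bettors propose orders whose profit is always observed, so they may use every rate. Up bettors face the noise in $L$, which costs $\lambda$ per period. The cap limits this cost, but it may make the policy slow to notice under-ordering.

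### 3.3 Final Solution

We raise the cap only after *audits* have earned enough to pay for the increase. Define $B_\epsilon=6M\epsilon\Delta T$.

> **Algorithm 2: Audited Betting Policy $\pi_B$**
>
> **Input:** a budget $B\ge1$. Start with the largest $\epsilon\in\mathcal G$ such that $B_\epsilon\le B$.
>
> **At the start of each epoch:** Start a fresh Base Policy with cap $\epsilon$. For each level $l\in\{0,\dots,M-1\}$, divide the remaining periods into consecutive blocks of length $2^l$.
>
> **In each period:**
>
> 1. For each block starting now, independently open at most one audit. For each $\eta\in\mathcal G$ with $\eta>\epsilon$, an audit of rate $\eta$ is opened with probability $\epsilon/\eta$. It has weights $W_1=\dots=W_N=\delta$. Its *credit* at any time is $\eta^{-1}\log(1+\sum_iW_i)$.
> 2. Compute the base order $z_t$. Call each level with probability $1/(2M)$, and no level with probability $1/2$.
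> 3. If the current block of the called level has an audit, give weight $1$ to $z_t$ and weight $W_i$ to $\max\{u_t^i,z_t\}$. Normalize, round, and order the result $q_t$. Multiply each $W_i$ by $\Psi_\eta(\max\{u^i_t,z_t\},\,r_t(z_t))$, using this audit's rounding step. Otherwise order $q_t=z_t$.
> 4. Update the Base Policy from base sales.
> 5. Suppose $\epsilon<1/8$ and the credits of this epoch's audits, finished or not, total at least $2B_\epsilon$. Then double $\epsilon$ and start a new epoch.

The initial cap exists because $6M\le16T$. The probabilities in step 1 sum to less than one. When $\Delta=0$, the cap is $1/8$ and no audit is opened.

**Theorem 1 (Upper Bound: Arbitrary Demand).** *Under Assumption 1, the policy $\pi_B$ has the following guarantees.*

*(a) Relative to the recommendations,*
$$\mathbb E\sum_t\big(c_t(q_t)-c_t(p_t)\big)\le B+1.$$

*(b) For every $S$ and every rule sequence with $S$ pieces, let $U=\mathbb E\sum_t(q_t-u_t)^2$. Then, for a universal constant $C$,*
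$$\mathbb E\sum_t\big(c_t(q_t)-c_t(u_t)\big)\le B+CM^4\Big(\sqrt{\Lambda S(U+\Delta T)}+\Lambda S+\frac{\Lambda\Delta T}{B}\Big).$$

*Proof Sketch.* Bettors and audits can accumulate wealth only by improving on their benchmarks, apart from an allowance of $B_\epsilon$ per epoch. Each epoch's credits pay for the next epoch's allowance, which proves (a).

For (b), a rule that consistently beat the base orders would make some bettor exponentially rich, which is impossible. This argument controls all over-ordering. It also controls under-ordering once the cap is large enough. While the cap is too small, each stretch of substantial under-ordering gives an audit a chance to earn credit, so the epoch ends before too many such stretches occur. The full proof is in Appendix B. ∎

Proposition 1(a) shows that the term $\Delta T/B$ is needed. In Proposition 1(b), the comparator $u_t=d_t$ has zero cost, and $U$ is at most twice the regret. The terms $\sqrt{SU}+S$ alone would thus imply regret $\tilde O(S)$, so $\sqrt{S\Delta T}$ is needed as well.

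**Aside: Lost-Sales Indicators.** Suppose $Q$ is a uniform grid, demand is a multiple of $\Delta$, and the firm also observes whether $d_t>q_t$. Replace $k$ by $k'$ in the definition of $f$. This $f$ is observable and concave, dominates $r$, agrees with $r$ on $[0,k']$, and is linear on $[k,k']$. Lemma 1 then holds with $Y=L=0$. The batch size enters our analysis only through that lemma, so we may set $\Delta=0$ in the algorithms and in all upper bounds.

## 4. Minimax Regret with Unknown Variation and Accuracy

Choose a $1/T$-net of $Q$ with at most $T+1$ points. For $Q=[0,1]$, use the uniform grid. We run $\pi_B$ with the **corridor rules**
$$u_t=\min\{\max\{p_t,l\},l'\},\qquad l\le l'\text{ in the net}.$$
These clip the recommendation to an interval, and they include the constant orders. Since $N\le(T+1)^2$, the policy runs in polynomial time.

Throughout this section, $V,A\in[1,T]$. The upper bounds are proved in Appendix D, and the lower bounds in Appendix E.

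### 4.1 General Demand

**Proposition 2 (Lower Bound: General Model).** *Let $b=h=1/2$, and let $Q$ be $\{0,\Delta,\dots,1\}$ or $[0,1]$. For any policy $\pi$, set $B=\max\{1,\mathcal R^\pi(0,0)\}$. There is a universal $c>0$ such that, for all $V$ and $A$,*
$$\mathcal R^\pi(V,A)\ge c\Big(B+\min\Big\{A,\ V^{1/4}T^{3/4}+\frac{\Delta T}B\Big\}\Big).$$

**Theorem 2 (Upper Bound: General Model).** *For all $Q,b,h$ and $B\ge1$, and simultaneously for all $V$ and $A$,*
$$\mathcal R^{\pi_B}(V,A)=\tilde O\Big(B+\min\Big\{A,\ V^{1/4}T^{3/4}+\frac{\Delta T}B\Big\}\Big).$$

In the setting of Proposition 2, the family $(\pi_B)$ therefore matches every policy up to logarithmic factors. The only decision left to the firm is the choice of $B$.

For example, fix $\Delta>0$. Taking $B=T^{1/4}$ recovers the uncensored rate whenever $a\ge1/4$. No smaller exponent for $B$ is compatible with regret $\tilde O(T^{3/4})$ at $(v,a)=(0,1)$. If $v$ is known, the corresponding optimal budget is $T^{(1-v)/4}$.

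**Aside: Comparison to An et al.** Their model allows time-varying unit costs, with a known family whose expected costs are Lipschitz in the mean $\mu$. Theorem 2 covers this case too. Use one rule for each $\mu$ on a $1/T$-grid, which orders optimally for that $\mu$ and the current costs. The proof is otherwise the same.

Their Proposition 3 is presented as ruling out any benefit from predictions when $v$ and $a$ are both unknown. Theorem 2 shows that this interpretation fails for nonanticipating predictions. The first instance in their proof sets the prediction equal to the current period's realized demand, which such predictions cannot do.

### 4.2 Curved Costs

**Proposition 3 (Lower Bound: Curved Model).** *Let $b=h=1/2$ and $\kappa\ge7$. Even with uncensored demand and knowledge of $V$ and $A$, every policy satisfies*
$$\mathcal R^\pi(V,A)\ge c\min\{A,\ A^{2/3}V^{1/3},\ \sqrt{VT}\}$$
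*for a universal $c>0$.*

**Theorem 3 (Upper Bound: Curved Model).** *Using only sales, and without knowing $V$, $A$ or $\kappa$, the policy $\pi_1$ satisfies*
$$\mathcal R^{\pi_1}(V,A)=\tilde O\big(\min\{A,\ A^{2/3}V^{1/3},\ \sqrt{VT}\}\big).$$
*The hidden constant depends on $\kappa$.*

The middle term is strictly best when $v<a<(3+v)/4$. At $(v,a)=(0,1/2)$, predictions alone and history alone each give regret of order $T^{1/2}$, while our policy has regret $\tilde O(T^{1/3})$. The corridor removes the forecast's large errors, and the forecast locates the order within the corridor.

## 5. Conclusion

We determined, up to logarithmic factors, how well predictions can be used in the nonstationary newsvendor problem when only sales are observed. The price of censoring is governed by the batch size, and one family of policies attains every achievable trade-off.

We have not optimized the logarithmic factors or tested the policy on data. When $\Delta>0$, our tracking bound requires that the forecaster not see the sales of units added by audits. Removing this restriction, and allowing inventory to carry over, remain open.

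## Appendix A. Preliminary Observations and Proofs

*Proof of Lemma 1.* Since $q\ge k$, sales reveal whether $d<k$, and in that case they reveal $d$. They also reveal $r(q)$. So $f$, $Y$ and $L$ are observable.

The function $f$ is concave, 1-Lipschitz, and linear on $[k,\infty)$. The difference $\psi=f-r$ is either zero or $(b+h)(u-d)^+$ with $d\ge k$. Thus $\psi$ is convex and nonnegative, vanishes on $[0,k]$, and satisfies $\psi(u)\le(u-k)^+$. It follows that
$$0\le Y\le q-k\le\Delta,\qquad \mathbb EY\le x-k\le m.$$
If $x=k$, then $Y=L=0$, and (a)–(c) follow from $f\ge r$ and Jensen's inequality. Assume $x>k$, so that $m>0$.

For (a), the case $u\le k$ is an equality. Any other $u\in Q$ satisfies $u\ge k'$. By convexity,
$$\mathbb EY=(x-k)\frac{\psi(k')}{k'-k}\le m\,\frac{\psi(u)}{u-k}.$$
Hence $\mathbb EL(u)\le\psi(u)$.

For (b), we have $\int f\,d\nu\le f(x)=\mathbb Ef(q)$ and $\int L\,d\nu=Y$.

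For (c), the bound $(u-k)^+\le1$ gives $\int L^2d\nu\le Y^2/m$. Moreover $\mathbb EY^2\le\Delta\,\mathbb EY\le\Delta m$. Finally, $2\,\mathbb E\int L\,d\nu=2\,\mathbb EY\le2\Delta$. ∎

We will use two bounds on the betting factor. Suppose $\eta\le1/8$ and $|f(u)-\beta|\le2$. Put $s=\eta(f(u)-\beta)$ and $y=\eta L(u)$. The identity
$$\frac{1+s}{1+y}-1=s-y+\frac{y(y-s)}{1+y}$$
gives
$$\frac{\Psi_\eta(u,\beta)-1}{\eta}\le f(u)-L(u)-\beta+\eta\big(L(u)^2+2L(u)\big). \tag{2}$$
Since $|s|\le1/4$, we also have
$$\log\Psi_\eta(u,\beta)\ge s-s^2-y. \tag{3}$$

## Appendix B. Proof of Theorem 1

Condition on the demands and side information, and fix a rule sequence with $S$ pieces. In Lemmas 2–4, also condition on the history at the start of an epoch with cap $\epsilon$. Let $\tau$ be the epoch's last period, which is a stopping time. Sums over $t$ in these lemmas run over the epoch. Write $\mathcal T^\downarrow$ for its periods with $u_t<x_t$, and $\mathcal T^\uparrow$ for those with $u_t>x_t$.

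**Lemma 2 (Base Policy).** *(a) We have $\mathbb E\sum_t(r_t(p_t)-r_t(z_t))\le\lambda T+4MNT\delta$.*

*(b) For every $\eta\in\mathcal G$,*
$$\mathbb E\sum_{t\in\mathcal T^\downarrow}\Big[r_t(u_t)-r_t(z_t)-\lambda-2\eta\big((u_t-z_t)^2+\Delta^2\big)\Big]\le\frac{\Lambda S}{\eta}.$$
*If $\eta\le\epsilon$, the same bound holds for $\mathcal T^\uparrow$.*

*Proof.* Consider one period, and suppress $t$. Both $Y$ and $\lambda$ lie in $[0,\Delta]$, so
$$|f(u)-r(z)-\lambda|=|f(u)-f(z)+Y-\lambda|\le|u-z|+\Delta\le2. \tag{4}$$
Define
$$g(u)=f(u)-L(u)-r(z)-\lambda+\epsilon\big(L(u)^2+2L(u)\big).$$
An awake down bettor has $y_j\le k$, and so $L(y_j)=0$. An up bettor has $\eta_j\le\epsilon$. By (2), step 5 therefore changes total wealth by at most
$$\sum_{j\text{ awake}}\eta_jW_j\,g(y_j)=Z\int g\,d\nu-g(p),$$
where $Z$ is the normalizing constant of $\nu$.

Lemma 1(b,c) gives $\mathbb E\int g\,d\nu\le-\lambda+3\epsilon\Delta=0$. Lemma 1(a) gives $\mathbb Eg(p)\ge r(p)-\mathbb Er(z)-\lambda$. There are at most $4MN$ bettors. Hence, at any stopping time $\tau'\le\tau$, the total wealth $W^{\rm tot}$ satisfies
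$$0\le\mathbb EW^{\rm tot}_{\tau'}\le\mathbb E\sum_{t\le\tau'}\big(r_t(z_t)-r_t(p_t)\big)+\lambda T+4MNT\delta\le3T. \tag{5}$$
Taking $\tau'=\tau$ proves (a).

For (b), fix a piece of the rule sequence, and take the down bettor with that piece's rule and rate $\eta$. Let $\tau'$ be the earlier of $\tau$ and the end of the piece. The bettor's wealth is at least $\delta$ before its first bet in the piece, and step 1 only increases it. Thus the sum of its values of $\log\Psi$ over the piece, up to $\tau'$, is at most $\log(1+W^{\rm tot}_{\tau'}/\delta)$. By (5) and Jensen's inequality, this has expectation at most $\Lambda$.

Whether the bettor is awake is determined before rounding. When it is awake, (3), (4) and Lemma 1(a) give
$$\mathbb E\log\Psi\ge\eta\,\mathbb E\Big[r(u)-r(z)-\lambda-2\eta\big((u-z)^2+\Delta^2\big)\Big].$$
Sum over periods and then over pieces. The argument for up bettors is identical. ∎

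**Lemma 3 (Audits Pay for the Next Epoch).** *We have*
$$\mathbb E\sum_t\big(r_t(q_t)-r_t(z_t)\big)\ge2B_\epsilon\,\mathbb P(\text{another epoch starts})-3M\epsilon\Delta T-64MNT^3\delta .$$

*Proof.* Suppose an audit of rate $\eta$ is called. Its distribution $\nu$ is supported on $[z,1]$, and $z\in Q$. So its rounding step has $k\ge z$. This gives $q\ge z$, $f(z)=r(z)$, $L(z)=0$, and $\Psi_\eta(z,r(z))=1$. Its credit therefore changes by
$$\frac1\eta\log\int\Psi_\eta(u,r(z))\,d\nu(u)\le\int\frac{\Psi_\eta(u,r(z))-1}{\eta}\,d\nu(u).$$
By (2) and Lemma 1(b,c), the expected change is at most $\mathbb Er(q)-r(z)+3\eta\Delta$.

The expected rate of a block's audit, counting no audit as zero, is at most $2M\epsilon$. A level is called with probability $1/2$. So the terms $3\eta\Delta$ have expected total at most $3M\epsilon\Delta T$.

There are at most $MT$ blocks, and each initial credit is at most $N\delta/\eta\le64NT^2\delta$. All credits are nonnegative, and they total at least $2B_\epsilon$ if another epoch starts. Optional stopping completes the proof. ∎

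**Lemma 4 (Audits Limit Under-Ordering).** *For every $\eta\in\mathcal G$ with $\eta>\epsilon$,*
$$\mathbb E\sum_{t\in\mathcal T^\uparrow}\big(r_t(u_t)-r_t(z_t)\big)\le3\eta\,\mathbb E\sum_t(u_t-z_t)^2+\frac{9M^2\Lambda S}{\eta}+216M^3\eta\Delta T+\frac{18M^2\Lambda}{\epsilon}.$$

*Proof.* Define
$$w_t=(u_t-z_t)^+,\qquad \gamma_t=r_t(z_t+w_t)-r_t(z_t),\qquad \zeta_t=\gamma_t-3\eta w_t^2 .$$
Since $u_t\in Q$, we have $u_t\ge z_t$ when $u_t>x_t$, and $u_t\le z_t$ otherwise. The left side of the lemma is thus $\mathbb E\sum_t\gamma_t$. Note that $|\gamma_t|\le w_t$ and $\zeta_t\le1$.

For the analysis, continue the epoch until period $T$, ignoring step 5. This continuation agrees with the policy through $\tau$. By Assumption 1, its base orders, recommendations and rules do not depend on the audits. Condition on all the randomness of the Base Policy. Then every $\zeta_t$ is deterministic, while the audits' randomness is unaffected.

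*Step 1: Segments.* Let $H=8M^2\Lambda/\eta$. Scan the periods in order. End a segment when its sum of $\zeta_t$ first reaches $H$, or when a piece of the rule sequence ends. Call the segment *full* if its sum reaches $H$. At most $S$ segments are not full, and every prefix of every segment has sum below $H+1$.

Let $I_1,I_2,\dots$ be the full segments. Each is a disjoint union of at most $2M$ blocks. So each $I_j$ contains a block $J_j$ with
$$\sum_{t\in J_j}\zeta_t\ge\frac{4M\Lambda}{\eta}.$$

*Step 2: Each full segment can earn credit.* Suppose $J_j$ has an audit of rate $\eta$. Let $W$ be that audit's weight on the rule used throughout $I_j$. Consider a period in which the audit is called, and put $s=\eta(f(z+w)-r(z))$. This number does not depend on the audit's draw, and $|s|\le\eta w$. Lemma 1(a) gives
$$\mathbb E\frac1\Psi=\frac{1+\eta\,\mathbb EL(z+w)}{1+s}
\le e^{\eta(f(z+w)-r(z+w))-s+s^2}
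\le e^{-\eta\gamma+\eta^2w^2}\le1-\eta\zeta .$$
The last step uses $e^y\le1+y+y^2$, with $|y|\le\frac98\eta w$.

The audit is called with probability $1/(2M)$ in each period. At the end of $J_j$, therefore,
$$\mathbb E\frac1W\le\frac1\delta\exp\Big(-\frac\eta{2M}\sum_{t\in J_j}\zeta_t\Big)\le\frac{e^{-2\Lambda}}{\delta}.$$
By Markov's inequality, $\mathbb P(W<e^\Lambda)\le e^{-\Lambda}/\delta\le1/2$.

Let $E_j$ be the event that $J_j$ has an audit that finishes with credit at least $\Lambda/\eta$. We have shown that, given everything before $I_j$ starts, $E_j$ has probability at least $\epsilon/(2\eta)$.

*Step 3: Counting.* Let $\chi_j$ indicate that $I_j$ starts no later than $\tau$. This is determined before $I_j$ starts. If $\chi_j=1$, the credits of the audits on $J_1,\dots,J_{j-1}$ total less than $2B_\epsilon$. Hence
$$\sum_j\chi_j\mathbf 1_{E_j}\le\frac{2B_\epsilon\eta}\Lambda+1 .$$
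Taking expectations and applying Step 2,
$$\mathbb E\sum_j\chi_j\le\frac{2\eta}\epsilon\Big(\frac{2B_\epsilon\eta}\Lambda+1\Big)=\frac{24M\eta^2\Delta T}\Lambda+\frac{2\eta}\epsilon .$$
Finally, $\sum_{t\le\tau}\zeta_t\le(H+1)(S+\sum_j\chi_j)$ and $H+1\le9M^2\Lambda/\eta$. Combining these bounds and removing the conditioning proves the lemma. ∎

*Proof of Theorem 1.* The caps are $\epsilon_e=2^e\epsilon_0$, and there are at most $2M$ epochs. Let $P_e$ be the probability that epoch $e$ starts. We have $3\epsilon\Delta T+3M\epsilon\Delta T\le B_\epsilon$ and $2B_{\epsilon_e}=B_{\epsilon_{e+1}}$. Summing Lemma 3 over the epochs gives
$$\sum_eP_e\,3\epsilon_e\Delta T-\mathbb E\sum_{t=1}^T\big(r_t(q_t)-r_t(z_t)\big)
\le\sum_e\big(P_eB_{\epsilon_e}-P_{e+1}B_{\epsilon_{e+1}}\big)+128M^2NT^3\delta.$$
The sum on the right telescopes to $B_{\epsilon_0}\le B$. Thus
$$\sum_eP_e\,3\epsilon_e\Delta T-\mathbb E\sum_{t=1}^T\big(r_t(q_t)-r_t(z_t)\big)\le B+128M^2NT^3\delta. \tag{6}$$
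Adding Lemma 2(a) over the epochs proves (a), because $136M^2NT^3\delta=1$.

For (b), fix $\eta\in\mathcal G$. In each epoch, apply Lemma 2(b) to $\mathcal T^\downarrow$. For $\mathcal T^\uparrow$, apply Lemma 2(b) if $\eta\le\epsilon$, and Lemma 4 otherwise. In the remaining periods, $u_t=x_t=z_t$. The expected regret of the base orders in the epoch is therefore at most
$$3\epsilon\Delta T+5\eta\,\mathbb E\sum_t(u_t-z_t)^2+\frac{10M^2\Lambda S}\eta+218M^3\eta\Delta T+\frac{18M^2\Lambda}\epsilon\mathbf 1\{\epsilon<1/8\}.$$

We now sum over epochs.

- The first terms are absorbed by (6).
- In each period, no level is called with probability $1/2$, independently of $(u_t,z_t)$. So $\mathbb E\sum_{t=1}^T(u_t-z_t)^2\le2U$.
- If $\epsilon_0<1/8$, its maximality gives $1/\epsilon_0<12M\Delta T/B$. Also, $\sum_e1/\epsilon_e\le2/\epsilon_0$.

The total regret is thus at most
$$B+1+10\eta U+436M^4\eta\Delta T+\frac{20M^3\Lambda S}\eta+\frac{432M^3\Lambda\Delta T}B .$$
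This bound is linear in $U$, so it remains valid after averaging over demands and side information.

Choose $\eta$ within a factor of two of $\min\{1/8,\sqrt{\Lambda S/(U+\Delta T)}\}$, taking $\eta=1/8$ if $U+\Delta T=0$. Such a rate exists in $\mathcal G$ because $U+\Delta T\le2T$. This proves (b). ∎

## Appendix C. Proof of Proposition 1

(a) Under zero demand, each positive order costs at least $\Delta/2$. The expected number of positive orders is thus at most $2B/\Delta$. There are at least $T/(2\ell)$ disjoint windows of length $\ell$. In one of them, the probability of any positive order is at most $4B\ell/(\Delta T)\le1/2$.

Raise demand to one in that window. An order of zero produces zero sales under both demand sequences, so the probability of ordering nothing throughout the window is unchanged. On that event, the cost in the window is $\ell/2$.

(b) Let $n=\lfloor(S-1)/2\rfloor\ge S/4$ and $T'=\lfloor T/n\rfloor\ge T/S$, so that $\Delta T'\ge64$. We fix the demands in $n$ successive stretches of length $T'$.

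Given the earlier demands, consider zero demand in the next stretch. If the expected cost there exceeds $\sqrt{\Delta T'}$, keep it. Otherwise apply the argument of (a) within the stretch, with $B=\sqrt{\Delta T'}$ and $\ell=\lfloor\sqrt{\Delta T'}/8\rfloor$. Either way, the stretch costs at least $\sqrt{\Delta T'}/64$ in expectation.

Set any remaining demands to zero. The sequence has at most $2n+1\le S$ pieces, and its expected cost is at least $\sqrt{S\Delta T}/256$. ∎

## Appendix D. Proofs of Theorems 2 and 3

For $\sigma>0$, partition time greedily. Start a new piece whenever $D_t$ is at distance more than $\sigma$ from the first distribution of the current piece. Applying the definition of variation to the starting periods gives
$$S\le1+V/\sigma^2.$$
Each order is independent of that period's demand, so Theorem 1 applies with $C_t$ in place of $c_t$.

*Proof of Theorem 2.* The optimality of $p_t$ for $\hat D_t$ gives $C_t(p_t)-C_t(q_t^*)\le2\rho(\hat D_t,D_t)$. By Theorem 1(a), the regret is at most $2A+B+1$.

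Next, on each piece, use a constant rule within $1/T$ of the optimal order for the piece's first period. This rule sequence has regret at most $2\sigma T+1$. Since $U\le T$ and $S\le T$, Theorem 1(b) bounds our regret by
$$\tilde O\Big(B+\sigma T+\sqrt T+\frac{\sqrt{VT}}\sigma+\frac{\Delta T}B\Big).$$
Take $\sigma=(V/T)^{1/4}$, and use the smaller of the two bounds. ∎

*Proof of Theorem 3.* Let $R$ be the regret. Costs are 1-Lipschitz, so Theorem 1(a) gives $R\le A+2$.

Take $\sigma\ge1/T$. On each piece, choose a corridor of width at most $4\sigma$ that contains all the piece's optimal orders. Clipping to it gives
$$|u_t-q_t^*|\le\min\{|p_t-q_t^*|,\,4\sigma\}.$$
Therefore
$$X:=\mathbb E\sum_t(u_t-q_t^*)^2\le\min\{4\sigma A,\ 16\sigma^2T\}.$$
By (1), the rule sequence has regret at most $\kappa X$, and $U\le2\kappa R+2X$. Theorem 1(b), with $\Delta=0$, yields
$$R\le\kappa X+\tilde O\Big(\sqrt{S(\kappa R+X)}+S\Big).$$
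Solving this quadratic inequality gives $R=\tilde O(X+S)$. The choice $\sigma=(V/A)^{1/3}$ gives $\tilde O(A^{2/3}V^{1/3})$. The choice $\sigma=(V/T)^{1/4}$ gives $\tilde O(\sqrt{VT})$. ∎

## Appendix E. Proofs of Propositions 2 and 3

Both proofs use a standard block construction, as in An et al. We grant the policy uncensored demand in this construction.

Fix $s\in(0,1]$ and set $\sigma=s/4$. Define $D_-$, $D_0$ and $D_+$ by the parameters $\mu=1/2-\sigma$, $1/2$ and $1/2+\sigma$ in one of the following families.

- **General model:** Use $\mathrm{Bernoulli}(\mu)$. The regrets of an order $q$ under $D_+$ and $D_-$ are $\sigma(1-q)$ and $\sigma q$. Their sum is $\sigma$. Set $\alpha=1$.
- **Curved model:** Use the positive part of a $\mathcal N(\mu,1)$ variable. Its density on $(0,1)$ lies in $[0.3,0.4]$, and its median is $\mu$. So (1) holds with $\kappa=7$, and the two regrets sum to at least $0.3\sigma^2$. Set $\alpha=2$.

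In both cases,
$$\mathrm{KL}(D_+\|D_-)\le16\sigma^2,\qquad \rho(D_+,D_-)\le2\sigma,\qquad \rho(D_\pm,D_0)\le\sigma.$$

Let $n=\lfloor\min\{T,\,4A/s,\,V/s^4\}\rfloor\ge1$. Divide the first $n$ periods into blocks of length $\ell=\lceil1/(32\sigma^2)\rceil$, with the last block possibly shorter. Assign $D_+$ or $D_-$ to each block by an independent fair coin. Use $D_0$ afterward, and always predict $D_0$.

The prediction error is at most $n\sigma\le A$. The distribution changes at most $\lceil n/\ell\rceil$ times, so the variation is at most
$$4\sigma^2(32\sigma^2n+1)\le V/2+1/4\le V.$$

In any of the first $n$ periods, the policy has at most $\ell-1$ samples from the current block. Given the other blocks' coins, the two possible laws of its history have KL divergence at most $1/2$. By Pinsker's inequality, their total variation distance is at most $1/2$. The policy's regret in that period, averaged over the coin, is thus at least one quarter of the minimum sum of the two regrets. Summing over periods, we obtain, for a universal $c>0$,
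$$\mathcal R^\pi(V,A)\ge c\,s^\alpha\min\{T,\ A/s,\ V/s^4\}. \tag{7}$$

*Proof of Proposition 3.* Take $\alpha=2$ and
$$s=\min\big\{1,\ \max\{(V/A)^{1/3},(V/T)^{1/4}\}\big\}.$$
Then
$$Ts^2\ge\sqrt{VT},\qquad As\ge\min\{A,A^{2/3}V^{1/3}\},\qquad V/s^2\ge\min\{A^{2/3}V^{1/3},\sqrt{VT}\}.$$
The claim follows from (7). ∎

*Proof of Proposition 2.* Taking $\alpha=1$ and $s=(V/T)^{1/4}$ in (7) gives
$$\mathcal R^\pi(V,A)\ge c\min\{A,V^{1/4}T^{3/4}\}\ge c. \tag{8}$$
Also $\mathcal R^\pi(V,A)\ge\mathcal R^\pi(0,0)$. Together with (8), this gives a lower bound of order $B$.

Now let every prediction be the point mass at zero. Under zero demand, the policy's expected cost is at most $B$. If $\ell=\lfloor\min\{A,\Delta T/(8B)\}\rfloor\ge1$, Proposition 1(a) gives an instance with regret at least $\ell/4$. The point masses at zero and one are at distance $1/2$. So this instance has variation at most $1/2$ and prediction error $\ell/2\le A$. Using (8) when $\ell=0$, we obtain a lower bound of order $\min\{A,\Delta T/B\}$.

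Averaging the three lower bounds proves the proposition, since $\min\{A,y+y'\}\le\min\{A,y\}+\min\{A,y'\}$ for $y,y'\ge0$. ∎
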